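\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Global dynamics of the go-or-grow logistic equation with cell death and an arbitrary cell cycle distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker and R\"ost derived a delayed logistic equation for cells that alternate between a motile and a proliferative phase. They proved that its positive equilibrium attracts every nontrivial feasible solution, and that its global attractor is a single heteroclinic orbit with its two end points. In their model no cell dies, the cycle has a fixed length, and crowding acts linearly. We remove all three restrictions. For any distribution of cycle lengths with finite mean, any death rates in the two phases and any decreasing crowding law, the population dies out if $R_0\le1$. If $R_0>1$, the positive equilibrium is globally asymptotically stable, and the global attractor consists of the two equilibria and a unique connecting orbit. The main tool is a Lyapunov functional with an implicitly defined potential. Proliferative cells may occupy $\kappa$ times the space of motile cells, provided $\kappa\le1+\mu/r$, where $\mu$ and $r$ are the death and switching rates of motile cells. This bound cannot be increased, and periodic solutions occur arbitrarily close to it. The original equation lies exactly on the boundary.
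\end{abstract}

\noindent{\bf Keywords:} distributed delay, Lyapunov functional, global attractor, Hopf bifurcation.

\smallskip
\noindent{\bf Mathematics Subject Classification:} 92D25, 34K20, 34K18.

\section{Introduction}

Every positive solution of Verhulst's logistic equation tends to the carrying capacity. Whether this remains true in the presence of a time lag depends on how the lag enters the model. Hutchinson \cite{Hut} placed it in the per capita growth rate, which produces sustained oscillations. Arino, Wang and Wolkowicz \cite{AWW} derived a delayed growth term from assumptions on births and deaths, and their equation has no such oscillations.

Baker and R\"ost \cite{BR} started from the go-or-grow hypothesis of cell biology. Motile cells, of density $m$, stop at rate $r$, spend time $\tau$ in the cell cycle, and then divide if they find room for a daughter cell. With unit carrying capacity this gives
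\begin{equation}\label{BR}
m'(t)=-rm(t)+rm(t-\tau)\bigl(2-\theta(t)\bigr),\qquad
\theta(t)=m(t)+r\int_{t-\tau}^t m(s)\dd s,
\end{equation}
where $\theta$ is the total cell density. Their main result concerns nonnegative data with $\theta(0)\le1$. All nontrivial solutions tend to $1/(1+r\tau)$, and the global attractor is made of two equilibria and one heteroclinic orbit. The proof depends on the identity
\begin{equation}\label{closed}
\theta'(t)=rm(t-\tau)\bigl(1-\theta(t)\bigr),
\end{equation}
which forces $\theta$ to converge monotonically and reduces \eqref{BR} to a perturbed linear equation.

Two closely related models have since been analysed by means of identities of the same kind. Baker, Boldog and R\"ost \cite{BBR} proved convergence when a cell reserves a site before entering the cycle. Lin, Hsu and Wolkowicz \cite{LHW} proved threshold dynamics for a logistic equation with competition between juveniles and adults. Both models have a lag of fixed length. Variable cycle lengths appear in the stochastic models of \cite{BoR,DSY}. We know of no convergence theorem for \eqref{BR} with cell death. Death destroys \eqref{closed}, and convergence cannot be taken for granted, since other two-phase cell models with crowding feedback have unstable equilibria \cite{AGN,Cra}.

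Here we prove that the whole conclusion of \cite{BR} holds with arbitrary death rates in both phases, an arbitrary cycle length distribution and an arbitrary decreasing crowding law, whenever a positive equilibrium exists (Theorems \ref{gas} and \ref{attractor}). The delay may be unbounded, and all bounded continuous nonnegative initial data are admitted. We also let the two cell types differ in size, and find the largest size ratio for which a result of this generality is true (Theorem \ref{hopf}).

Our Lyapunov functional has two standard terms built from $x-1-\ln x$, used on complete orbits as in \cite{McC,MMW}. Ma and Magal \cite{MM} apply this method to age-structured populations in which the nonlinearity acts on the same integral that determines the births. In our equation crowding is measured by a different integral, and the new ingredient is a third term that compensates for this. The uniqueness proof for the connecting orbit follows the strategy of Diekmann and Kaper \cite{DK}.

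Section 2 sets up the model, and Section 3 treats well-posedness, boundedness and local stability. Section 4 contains the global results. Section 5 shows two ways in which stability is lost outside our hypotheses, and Section 6 discusses the results.

\section{Derivation of the general equation}

Motile cells become proliferative at rate $r$ and die at rate $\mu$. Proliferative cells die at rate $\nu$, and the time they need to complete the cycle has distribution $F$. For a measure on $(0,\infty)$ a bar denotes the tail, so $\bar F(s)=F((s,\infty))$. The density of proliferative cells and the rate at which cycles are completed are
\[
p(t)=r\int_0^\infty e^{-\nu s}\bar F(s)m(t-s)\dd s,\qquad
b(t)=r\int e^{-\nu s}m(t-s)F(\mathrm ds).
\]
A proliferative cell takes up $\kappa$ times the space of a motile cell. A completed cycle yields on average $H(\theta)$ motile cells, where $\theta$ is the occupied space. Thus
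\begin{equation}\label{model}
m'(t)=-(r+\mu)m(t)+H(\theta(t))\,b(t),\qquad \theta(t)=m(t)+\kappa p(t).
\end{equation}
Writing $p(t)=r\int\int_{t-s}^te^{-\nu(t-v)}m(v)\dd v\,F(\mathrm ds)$, we also obtain
\begin{equation}\label{peq}
p'=rm-b-\nu p.
\end{equation}
Set $a=r+\mu$ and
\[
\sigma=\int e^{-\nu s}F(\mathrm ds),\quad
K(\mathrm ds)=\frac{e^{-\nu s}}{\sigma}F(\mathrm ds),\quad
P(s)=\kappa re^{-\nu s}\bar F(s),\quad
R(\theta)=\frac{\sigma r}{a}H(\theta).
\]
With $*$ denoting convolution, \eqref{model} becomes
\begin{equation}\label{eq}
m'=a\bigl(R(\theta)\,(K*m)-m\bigr),\qquad \theta=m+P*m.
\end{equation}
The basic reproduction number is $R_0=R(0)$. Throughout we assume:
\begin{itemize}
\item[(A1)] $r,\kappa>0$ and $\mu,\nu\ge0$, and $F$ is a probability measure on $(0,\infty)$, with finite mean if $\nu=0$.
\item[(A2)] $H:[0,\infty)\to[0,\infty)$ is locally Lipschitz, nonincreasing, and strictly decreasing where it is positive. Moreover $\lim_{\theta\to\infty}R(\theta)<1$.
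\end{itemize}
The moment condition in (A1) says that $\Pi:=\int_0^\infty P(s)\dd s$ is finite. This condition and the limit condition in (A2) are both necessary for a positive equilibrium to exist. The global results use one further hypothesis:
\begin{itemize}
\item[(A3)] $\kappa\le1+\mu/r$.
\end{itemize}
It holds automatically when all cells have the same size, as they do in \cite{BR}.

Equation \eqref{BR} corresponds to $F=\delta_\tau$, $\mu=\nu=0$, $\kappa=1$ and $H(\theta)=(2-\theta)_+$, where $z_+=\max\{z,0\}$. In that case $\theta'=(H(\theta)-1)b$, so the region $\theta\le2$ is positively invariant, and in it \eqref{eq} coincides with \eqref{BR}. Our results therefore apply to \eqref{BR} whenever $\theta(0)\le2$. No larger bound preserves nonnegativity in \eqref{BR}, because $\theta(0)>2$ and $m(0)=0<m(-\tau)$ give $m'(0)<0$.

\section{Basic mathematical properties}

Let $\Omega$ be the set of bounded continuous functions $\phi:(-\infty,0]\to[0,\infty)$, and write $m_t(s)=m(t+s)$ for $s\le0$. Boundedness and stability refer to the supremum norm. Compactness and attraction refer to a metric for locally uniform convergence. If $F$ is supported in $(0,\tau]$, only the values on $[-\tau,0]$ matter, and our results yield the usual statements in $C([-\tau,0],\R)$.

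A hat denotes the Laplace transform. We shall use the elementary facts that
\begin{equation}\label{tails}
\sigma\kappa r\,\bar K(s)\le P(s),\qquad\text{and}\qquad P(s)=0\ \text{ whenever }\ \bar K(s)=0.
\end{equation}
In particular the probability measure $K$ has finite mean.

\subsection{Well-posedness and positivity}

\begin{lem}\label{wp}
For each $\phi\in\Omega$, equation \eqref{eq} has a unique nonnegative solution on $[0,\infty)$ with $m_0=\phi$. On compact time intervals it depends continuously on $\phi$ in the supremum norm. The function $e^{at}m(t)$ is nondecreasing for $t\ge0$.
\end{lem}

\begin{proof}
Replace $m$ by $m_+$ in $\theta$ and in $K*m$. The right-hand side of \eqref{eq} is then Lipschitz on bounded sets of histories, and it grows at most linearly because $R\le R_0$. Along a continuous function that is bounded on left half-lines it is continuous in $t$, by dominated convergence. Picard iteration and Gronwall's inequality give global existence, uniqueness and continuous dependence. Finally $m'\ge-am$, so $m\ge0$ and the replacement has no effect.
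\end{proof}

We call a solution \emph{nontrivial} if it does not vanish identically on $[0,\infty)$. Such a solution is eventually positive.

\subsection{Boundedness and compactness}

For $\lambda\ge0$ define
\[
\Gamma(\lambda)=\frac{a+\lambda}{a\hat K(\lambda)},\qquad
N_\lambda(t)=m(t)+a\Gamma(\lambda)\int\!\!\int_{t-s}^te^{\lambda(t-s-v)}m(v)\dd v\,K(\mathrm ds).
\]
The function $\Gamma$ is continuous and increases strictly from $\Gamma(0)=1$ to infinity. Differentiation using \eqref{eq} gives
\begin{equation}\label{Nl}
N_\lambda'=\lambda N_\lambda+a\bigl(R(\theta)-\Gamma(\lambda)\bigr)(K*m).
\end{equation}
For $\lambda=0$ we obtain the classical total reproductive value:
\begin{equation}\label{N}
N:=N_0=m+a\bar K*m,\qquad N'=a\bigl(R(\theta)-1\bigr)(K*m).
\end{equation}

\begin{lem}\label{bound}
Solutions starting in a bounded subset of $\Omega$ are uniformly bounded.
\end{lem}

\begin{proof}
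By \eqref{tails}, $N\le C_1\theta$ with $C_1=\max\{1,a/(\sigma\kappa r)\}$. Choose $\theta_1$ with $R(\theta_1)\le1$. Then $N'\le0$ whenever $N\ge C_1\theta_1$. Hence $m\le N\le C_1\max\{(1+\Pi)\|\phi\|,\theta_1\}$ for $t\ge0$.
\end{proof}

By a \emph{complete solution} we mean a bounded nonnegative solution on all of $\R$.

\begin{lem}\label{compact}
Let $m^n:\R\to[0,\infty)$ be continuous and uniformly bounded, and suppose that $m^n$ solves \eqref{eq} on $(-t_n,\infty)$, where $t_n\to\infty$. Then a subsequence converges locally uniformly to a complete solution. Along it, convolutions with any finite measure converge pointwise.
\end{lem}

\begin{proof}
The derivatives are uniformly bounded on $(-t_n,\infty)$. Apply the Arzel\`a--Ascoli theorem, and use dominated convergence in the convolutions and in the integrated equation.
\end{proof}

\subsection{Steady states and their stability}

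\begin{thm}\label{local}
Equation \eqref{eq} has a positive steady state if and only if $R_0>1$. It is then unique and equals $m_*=\theta_*/(1+\Pi)$, where $R(\theta_*)=1$. If {\rm(A3)} holds and $H$ is $C^1$ near $\theta_*$ with $H'(\theta_*)<0$, the characteristic equation at $m_*$ has no root with $\re\lambda\ge0$.
\end{thm}

\begin{proof}
The assertions on steady states follow from (A2). With $\beta=-am_*R'(\theta_*)>0$, the characteristic function is
\[
\Delta(\lambda)=\lambda+a-a\hat K(\lambda)+\beta\bigl(1+\hat P(\lambda)\bigr),
\]
and $\Delta(0)=\beta(1+\Pi)>0$. Since $(\lambda+\nu)\hat P=\kappa r(1-\sigma\hat K)$, we have $(\lambda+\nu)\Delta=Q_1-Q_2\hat K$, where
\[
Q_1(\lambda)=(\lambda+a+\beta)(\lambda+\nu)+\beta\kappa r,\qquad
Q_2(\lambda)=a(\lambda+\nu)+\beta\sigma\kappa r.
\]
For real $\omega$,
\begin{equation}\label{modulus}
|Q_1(i\omega)|^2-|Q_2(i\omega)|^2
=\omega^4+\bigl(\beta^2+\nu^2+2\beta(a-\kappa r)\bigr)\omega^2+Q_1(0)^2-Q_2(0)^2.
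\end{equation}
Under (A3) this is nonnegative, and positive for $\omega\ne0$. The quadratic $Q_1$ has positive coefficients, so it has no zero with $\re\lambda\ge0$, and $Q_2/Q_1\to0$ at infinity. The maximum principle gives $|Q_2/Q_1|<1$ for $\re\lambda\ge0$, $\lambda\ne0$. As $|\hat K|\le1$ there, $\Delta$ does not vanish.
\end{proof}

\section{Global dynamics}

\subsection{Persistence}

\begin{thm}\label{persist}
Let $R_0>1$. Every nontrivial solution satisfies $\liminf_{t\to\infty}m(t)>0$. Every complete solution satisfies either $\inf_\R m>0$ or $\lim_{t\to-\infty}m(t)=0$.
\end{thm}

\begin{proof}
Let $L$ be an upper bound for $m$ on $\R$. For $j\ge1$,
\[
\theta\le jN+L\int_0^\infty\bigl(P(s)-ja\bar K(s)\bigr)_+\dd s.
\]
By \eqref{tails} and dominated convergence, we can fix $j$ so that the last term is at most $\theta_*/4$. Put $n_0=\theta_*/(4j)$. Then $N\le n_0$ implies $R(\theta)\ge R(\theta_*/2)>1$, and hence $N'\ge0$. Therefore
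\begin{equation}\label{Nlow}
N(t)\ge\min\{N(t_0),n_0\}\qquad(t\ge t_0),
\end{equation}
provided the equation holds from time $t_0$ on. If it holds on $[t-T,t]$, then $m(t-s)\le e^{as}m(t)$ for $0\le s\le T$, so
\begin{equation}\label{mlow}
N(t)\le e^{aT}m(t)+aL\int_T^\infty\bar K(s)\dd s.
\end{equation}
Taking $t_0$ with $m(t_0)>0$ and then $T$ large proves the first assertion.

Now let $m$ be complete. If $N\ge n_0$ on $\R$, then \eqref{mlow} gives $\inf m>0$. Otherwise $N(t_0)<n_0$ for some $t_0$, and \eqref{Nlow} shows that $N<n_0$ on $(-\infty,t_0]$. Choose $\lambda>0$ with $\Gamma(\lambda)\le R(\theta_*/2)$. By \eqref{Nl}, $e^{-\lambda t}N_\lambda(t)$ is nondecreasing on $(-\infty,t_0]$. Thus $m(t)\le N_\lambda(t_0)e^{\lambda(t-t_0)}$ for $t\le t_0$.
\end{proof}

\subsection{A Lyapunov functional}

The next theorem takes over the role that \eqref{closed} plays in \cite{BR}.

\begin{thm}\label{liouville}
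Assume {\rm(A3)} and $R_0>1$. The only complete solution with $\inf_\R m>0$ is $m\equiv m_*$.
\end{thm}

\begin{proof}
Replacing $(r,\mu,\kappa,H)$ by $(\kappa r,\,a-\kappa r,\,1,\,H/\kappa)$ leaves $a,K,P,R$ unchanged, and the new death rate is nonnegative by (A3). So we may assume $\kappa=1$. Let $m$ be a complete solution with $\inf m>0$. Then $p$ and $b$ are also bounded away from zero. A star marks the value of a quantity at $m_*$.

\medskip\noindent\emph{Step 1: new variables.} Put
\[
c=\frac{r}{r+(\mu-\nu)_+}\in(0,1],\qquad \varepsilon=(\nu-\mu)_+,\qquad \zeta=p+cm.
\]
Then $\theta=\zeta+(1-c)m$ and $r-ca+c\nu=\varepsilon$, and $\varepsilon>0$ implies $c=1$. From \eqref{model} and \eqref{peq},
\begin{equation}\label{zeta}
\zeta'=\bigl(cH(\theta)-1\bigr)b-(\nu\zeta-\varepsilon m),\qquad \nu\zeta-\varepsilon m\ge\nu p.
\end{equation}
Define
\[
x=\frac m{m_*},\qquad u=K*x=\frac b{b_*},\qquad y=\frac{\zeta}{\zeta_*},\qquad
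\xi=\frac{R(\theta)u}{x}=\frac{H(\theta)b}{am}.
\]
Let $k(t)=\varepsilon m/(\nu\zeta)$ if $\varepsilon>0$, and $k=0$ otherwise. Then $0\le k<1$. With $c_1=c+\varepsilon/a$, adding and subtracting $\varepsilon m\xi=(\varepsilon/a)H(\theta)b$ in \eqref{zeta} gives
\[
\zeta'=\bigl(c_1H(\theta)-1\bigr)b-\nu\zeta\,(1-k+k\xi).
\]
Set $q=1/(c_1H(\theta_*))$. At the equilibrium $\xi=1$, so $(1/q-1)b_*=\nu\zeta_*$. Thus $0<q\le1$, with $q=1$ exactly when $\nu=0$. Since $R=H/H(\theta_*)$, we arrive at
\begin{equation}\label{system}
\frac{x'}a=R(\theta)u-x,\qquad
\frac q{b_*}\,\zeta'=\bigl(R(\theta)-q\bigr)u-(1-q)\,y\,(1-k+k\xi).
\end{equation}

\medskip\noindent\emph{Step 2: the potential.} Suppose first that $(\mu,\nu)\ne(0,0)$, so that $q<1$ or $c<1$. The set $I=\{z\ge0:R(z)>q\}$ is then an interval containing $[0,\zeta_*]$. We claim that it contains $\zeta^+=\sup_\R\zeta$.

By Lemma \ref{compact}, some limit of translates of $m$ has $\zeta(0)=\zeta^+$ and $\zeta'(0)=0$. This limit has the same positive lower bound as $m$. At $t=0$, \eqref{zeta} gives $cH(\theta)\ge1$, strictly if $\nu>0$. Also $\zeta^+\le\theta$ there, strictly if $c<1$. By (A2) we get $cH(\zeta^+)>1$ in either case. As $c_1\ge c$, it follows that $R(\zeta^+)>q$, which proves the claim.

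For $z\in I$ define $X(z)>0$ by
\begin{equation}\label{X}
R\bigl(z+(1-c)m_*X\bigr)=q+(1-q)X.
\end{equation}
The left side minus the right side is nonincreasing in $X$, positive at $X=0$, and negative for large $X$. It is strictly decreasing near any zero, because $q<1$ or $c<1$. Hence $X(z)$ exists, is unique, and is continuous in $z$. At $X=1$ the difference equals $R(\theta_*+z-\zeta_*)-1$, so
\begin{equation}\label{sign}
X(z)-1\ \text{ has the sign of }\ \zeta_*-z.
\end{equation}
Consequently
\[
W(z)=\frac q{b_*}\int_{\zeta_*}^z\Bigl(\frac1{X(s)}-1\Bigr)\dd s
\]
is a nonnegative $C^1$ function on $I$ with $W(\zeta_*)=0$.

If $\mu=\nu=0$, then $c=q=1$ and $\theta'=\zeta'=(R(\theta)-1)b$. Taking limits of translates at which $\theta$ attains its supremum and its infimum, we find $\zeta\equiv\theta\equiv\theta_*$. In this case we set $X=1$ and $W=0$. Then \eqref{X} and \eqref{sign} hold at $z=\zeta(t)$, which is all that we use below.

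\medskip\noindent\emph{Step 3: the functional decreases.} Let $\Phi(s)=s-1-\ln s$ and
\[
V=\frac1a\Phi(x)+\bar K*\Phi(x)+W(\zeta).
\]
This is a bounded nonnegative $C^1$ function of $t\in\R$. By Jensen's inequality,
\[
\bigl(\bar K*\Phi(x)\bigr)'=\Phi(x)-K*\Phi(x)\le\Phi(x)-\Phi(u)=x-u+\ln\frac ux.
\]
Abbreviate $X=X(\zeta(t))$, and put
\[
S=q+(1-q)X=R\bigl(\zeta+(1-c)m_*X\bigr),\qquad \xi_0=\frac{Su}x.
\]
Using \eqref{system}, we obtain
\begin{align}
V'&\le\Bigl(1-\frac1x\Bigr)\bigl(R(\theta)u-x\bigr)+x-u+\ln\frac ux\notag\\
&\qquad+\Bigl(\frac1X-1\Bigr)\Bigl[\bigl(R(\theta)-q\bigr)u-(1-q)y(1-k+k\xi)\Bigr]\notag\\
&=R(\theta)u\Bigl(\frac1X-\frac1x\Bigr)-\frac{Su}X+1+\ln\frac ux+(S-1)\frac yX(1-k+k\xi)\notag\\
&=-\mathcal D-\xi_0+1+\ln\frac ux+(S-1)\frac yX(1-k+k\xi),\label{V1}
\end{align}
where
\[
\mathcal D=u\bigl(S-R(\theta)\bigr)\Bigl(\frac1X-\frac1x\Bigr).
\]
The numbers $S$ and $R(\theta)$ are the values at $X$ and at $x$ of the nonincreasing function $s\mapsto R(\zeta+(1-c)m_*s)$. Therefore $\mathcal D\ge0$, and $\mathcal D=0$ implies $R(\theta)=S$. If $k\ne0$, then $c=1$ and this function is constant. So $k\xi=k\xi_0$ in all cases.

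By \eqref{sign}, $(S-1)(y-1)=(1-q)(X-1)(y-1)\le0$. Moreover $S$ lies between $1$ and $X$. These two facts give
\[
(S-1)\frac yX\le\frac{S-1}X\le\frac{S-1}S.
\]
Insert this in \eqref{V1} and use the identities
\begin{align*}
-\xi_0+1+\ln\frac ux+\Bigl(1-\frac1S\Bigr)&=-\Phi(\xi_0)-\Phi(1/S),\\
-\xi_0+1+\ln\frac ux+\Bigl(1-\frac1S\Bigr)\xi_0&=-\Phi(u/x),
\end{align*}
with weights $1-k$ and $k$. The result is
\begin{equation}\label{V2}
V'\le-\mathcal D-(1-k)\bigl[\Phi(\xi_0)+\Phi(1/S)\bigr]-k\,\Phi(u/x)\le0.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} The limit $V_-=\lim_{t\to-\infty}V(t)$ exists. Let $\tilde m$ be a limit of translates $m(\cdot+t_n)$ with $t_n\to-\infty$. It is a complete solution bounded away from zero, and by dominated convergence its functional is identically $V_-$. Apply \eqref{V2} to $\tilde m$. Since $k<1$, we get $\mathcal D=0$ and $\xi_0=S=1$. Hence $R(\theta)=1$ and $u=x$, so $x'=0$ by \eqref{system}. Thus $\tilde m\equiv m_*$ and $V_-=0$. As $V$ is nonnegative and nonincreasing, $V\equiv0$ along $m$, and $m\equiv m_*$.
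\end{proof}

\subsection{Global asymptotic stability}

\begin{thm}\label{gas}
\begin{itemize}
\item[\rm(i)] If $R_0\le1$, then zero is stable, every solution tends to zero, and there is no other complete solution.
\item[\rm(ii)] If $R_0>1$ and {\rm(A3)} holds, then $m_*$ is stable and every nontrivial solution tends to $m_*$.
\end{itemize}
\end{thm}

\begin{proof}
Let $R_0\le1$ and let $m$ be complete. By \eqref{N}, $N$ is nonincreasing and has a finite limit $N_-$ at $-\infty$. A limit $\tilde m$ of translates $m(\cdot+t_n)$, $t_n\to-\infty$, has $N\equiv N_-$, and so $(R(\theta)-1)(K*\tilde m)\equiv0$. If $\tilde m\not\equiv0$, it is positive on a right half-line. For large $t$ we would then have $K*\tilde m>0$ and $\theta>0$, hence $R(\theta)<1$, a contradiction. Thus $N_-=0$ and $m\equiv0$. Lemmas \ref{bound} and \ref{compact} now show that every solution tends to zero.

In case (ii), let $m$ be nontrivial and $t_n\to\infty$. A subsequence of $m(\cdot+t_n)$ converges to a complete solution, which is bounded away from zero by Theorem \ref{persist}. It equals $m_*$ by Theorem \ref{liouville}. Hence $m(t)\to m_*$.

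For stability, put $\bar m=0$ in case (i) and $\bar m=m_*$ in case (ii). Suppose that $\bar m$ is unstable. Then there are $\delta>0$, solutions $m^n$ with $\|m^n_0-\bar m\|\to0$, and first times $t_n$ at which $|m^n(t_n)-\bar m|=\delta$. In case (ii) we may take $\delta<m_*$. Continuous dependence gives $t_n\to\infty$. A limit of $m^n(\cdot+t_n)$ is a complete solution with $|m-\bar m|\le\delta$ on $(-\infty,0]$ and with equality at $0$. In case (i) no such solution exists. In case (ii) it does not tend to zero at $-\infty$, so Theorems \ref{persist} and \ref{liouville} give $m\equiv m_*$, again a contradiction.
\end{proof}

Suppose that in case (ii) $F$ has bounded support and $H$ is $C^1$ near $\theta_*$ with $H'(\theta_*)<0$. Then the convergence is exponential, by Theorem \ref{local} and the principle of linearized stability \cite{HV}.

\subsection{The global attractor}

The global attractor is the bounded, compact, invariant subset of $\Omega$ that attracts every bounded set uniformly. If $R_0\le1$ it is $\{0\}$, by Theorem \ref{gas} and Lemmas \ref{bound} and \ref{compact}. For $R_0>1$ we need the Choquet--Deny theorem \cite{CD} in the following form: \emph{if $J$ is a probability density on $\R$, every bounded continuous function $w$ with $J*w=w$ is constant.}

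\begin{thm}\label{attractor}
Assume {\rm(A3)} and $R_0>1$, and define $\lambda_0>0$ by $\Gamma(\lambda_0)=R_0$. Up to translation there is exactly one complete solution $h$ other than $0$ and $m_*$. It is positive, it tends to $m_*$ as $t\to\infty$, and $e^{-\lambda_0t}h(t)$ has a finite positive limit as $t\to-\infty$. The global attractor is
\[
\mathcal A=\{0\}\cup\{h_t:t\in\R\}\cup\{m_*\}.
\]
\end{thm}

\begin{proof}
\emph{Existence.} The solution $m^n$ with constant history $1/n$ tends to $m_*$. For large $n$, let $t_n$ be the first time at which it equals $m_*/2$. Then $t_n\to\infty$, and a limit of $m^n(\cdot+t_n)$ is a complete solution with value $m_*/2$ at time $0$.

\medskip\noindent\emph{Decay at $-\infty$.} Let $m$ be any complete solution other than $0$ and $m_*$. If $m(t_0)=0$, then $m=0$ on $(-\infty,t_0]$, and so everywhere, by Lemma \ref{wp}. Thus $m>0$. By Theorems \ref{persist}--\ref{gas}, $m$ tends to $m_*$ at $+\infty$ and to $0$ at $-\infty$. Hence $R(\theta(t))\to R_0$ as $t\to-\infty$.

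Fix $\lambda\in(\lambda_0/2,\lambda_0)$. Since $\Gamma(\lambda)<R_0$, identity \eqref{Nl} shows that $e^{-\lambda t}N_\lambda$ is nondecreasing near $-\infty$. So $m(t)\le Ce^{\lambda t}$ on $\R$, where $C$ denotes various constants independent of $t$. Because $R$ is locally Lipschitz,
\[
g:=a\bigl(R_0-R(\theta)\bigr)(K*m)\qquad\text{satisfies}\qquad0\le g(t)\le Ce^{2\lambda t}.
\]
By \eqref{Nl}, $(e^{-\lambda_0t}N_{\lambda_0})'=-e^{-\lambda_0t}g$, which is nonpositive and integrable at $-\infty$. Therefore $e^{-\lambda_0t}N_{\lambda_0}(t)$ increases to a finite positive limit as $t\to-\infty$. After a translation,
\begin{equation}\label{norm}
\lim_{t\to-\infty}e^{-\lambda_0t}N_{\lambda_0}(t)=1,\qquad 0<m(t)\le e^{\lambda_0t}\quad(t\in\R).
\end{equation}

\medskip\noindent\emph{Uniqueness.} Let $m^1$ be a complete solution satisfying \eqref{norm}, and let $m^2$ be either another such solution or zero. Put
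\[
z(t)=e^{-\lambda_0t}\bigl(m^1(t)-m^2(t)\bigr),\qquad Z(t)=\sup_{s\le t}|z(s)|\le1.
\]
The Lipschitz property of $R$ and \eqref{norm} give $|g^1(t)-g^2(t)|\le Ce^{2\lambda_0t}Z(t)$. Both solutions satisfy
\[
m(t)=\int_0^\infty e^{-as}\bigl(aR_0\,K*m-g\bigr)(t-s)\dd s.
\]
Hence $z=J*z+f$, where $|f(t)|\le Ce^{\lambda_0t}Z(t)$ and
\[
J(s)=aR_0e^{-\lambda_0s}\int_{(0,s]}e^{-a(s-v)}K(\mathrm dv)\qquad(s>0).
\]
The integral of $J$ is $R_0/\Gamma(\lambda_0)=1$, so $\hat J(\lambda_0)<1$. Since $Z$ is nondecreasing,
\[
|(J^{*j}*f)(t)|\le C\hat J(\lambda_0)^je^{\lambda_0t}Z(t)\qquad(j\ge0).
\]
It follows that $J^{*n}*z=z-\sum_{j<n}J^{*j}*f$ converges locally uniformly to a continuous function $w$ with $|w|\le1$, $J*w=w$ and
\begin{equation}\label{zw}
|z(t)-w(t)|\le Ce^{\lambda_0t}Z(t).
\end{equation}
By the Choquet--Deny theorem $w$ is a constant, and so $z(t)\to w$ as $t\to-\infty$. In the same limit,
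\begin{align*}
e^{-\lambda_0t}\bigl(N^1_{\lambda_0}-N^2_{\lambda_0}\bigr)(t)
&=z(t)+aR_0\int e^{-\lambda_0s}\int_{t-s}^tz(v)\dd v\,K(\mathrm ds)\\
&\longrightarrow w\Bigl(1+aR_0\int se^{-\lambda_0s}K(\mathrm ds)\Bigr).
\end{align*}
If $m^2=0$, the left side tends to $1$, so $w>0$. This is the asserted behaviour at $-\infty$. If $m^2$ satisfies \eqref{norm}, the left side tends to $0$, so $w=0$. Then \eqref{zw} gives $Z(t)\le Ce^{\lambda_0t}Z(t)$. Thus $m^1=m^2$ on a left half-line, and so on $\R$ by Lemma \ref{wp}.

\medskip\noindent\emph{The attractor.} We have shown that $\mathcal A$ is the set of all segments of complete solutions. It is bounded and invariant. It is compact because $h_t$ tends to $0$ and to $m_*$ locally uniformly as $t\to-\infty$ and $t\to\infty$. If solutions $m^n$ start in a bounded set and $t_n\to\infty$, Lemmas \ref{bound} and \ref{compact} give a subsequence of $m^n_{t_n}$ converging to a point of $\mathcal A$. Hence $\mathcal A$ attracts bounded sets uniformly.
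\end{proof}

\section{Loss of stability and metastability}

We first show that (A3) cannot be relaxed, even for a discrete delay and a linear crowding law. We use two standard facts about smooth equations with bounded delay \cite{HV}. A characteristic root with positive real part makes an equilibrium unstable. If a simple pair of nonzero roots crosses the imaginary axis with nonzero speed as a parameter varies, and no other root lies on the axis, then nonconstant periodic solutions bifurcate from the equilibrium.

\begin{thm}\label{hopf}
Let $\nu=0$, $F=\delta_\tau$ and $R_0>1$, and let $H$ be smooth near $\theta_*$ with $H'(\theta_*)<0$. Put $\kappa_c=1+\mu/r$ and $B_0=-\theta_*R'(\theta_*)$.
\begin{itemize}
\item[\rm(i)] For every $\kappa>\kappa_c$, the equilibrium $m_*$ is unstable for all sufficiently large $\tau$.
\item[\rm(ii)] For every sufficiently large $\tau$, positive nonconstant periodic solutions bifurcate from $m_*$ at a parameter value
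\[
\kappa=\kappa_c+\frac{4\pi^2+B_0^2}{2B_0\,r\tau}+O(\tau^{-2}).
\]
\end{itemize}
\end{thm}

\begin{proof}
Here $\sigma=1$, and $\theta_*$ does not depend on $\kappa$ or $\tau$. In the notation of Theorem \ref{local}, $\beta=\gamma/(1+\kappa r\tau)$ with $\gamma=aB_0$, and $Q_1=Q_2+\lambda(\lambda+\beta)$. Set $\eta=1/\tau$, $z=\lambda\tau$ and $B=\beta\tau=\gamma/(\eta+\kappa r)$. Near $z=2\pi i$ the characteristic equation is equivalent to
\[
e^{-z}=1+\eta\,\frac{z(z+B)}{az+B\kappa r}.
\]
For $\kappa$ in a compact subinterval of $(0,\infty)$ and small $|\eta|$, the implicit function theorem gives a simple root $z(\eta,\kappa)$, analytic in both variables, with
\[
z(0,\kappa)=2\pi i,\qquad
\partial_\eta z(0,\kappa)=-\frac{2\pi i\bigl(2\pi i+\gamma/(\kappa r)\bigr)}{2\pi ia+\gamma}.
\]
Taking real parts, we find $\re z=\eta\,G(\eta,\kappa)$, where $G$ is analytic and
\begin{equation}\label{G}
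G(0,\kappa)=\frac{4\pi^2\gamma}{4\pi^2a^2+\gamma^2}\Bigl(1-\frac{\kappa_c}{\kappa}\Bigr).
\end{equation}
This proves (i).

Since $G(0,\kappa_c)=0$ and $\partial_\kappa G(0,\kappa_c)>0$, for small $\eta>0$ the root crosses the imaginary axis with positive speed at some $\kappa=\kappa_c+O(\eta)$. Zero is not a root, and by \eqref{modulus} every root $\lambda=i\omega\ne0$ satisfies
\[
\kappa r-a=\frac{\omega^2+\beta^2}{2\beta}.
\]
So there is only one imaginary pair, and a Hopf bifurcation occurs. Substituting $\omega=2\pi\eta+O(\eta^2)$ and $\beta=B_0\eta+O(\eta^2)$ gives the stated value of $\kappa$.
\end{proof}

By Rouch\'e's theorem, the unstable root in (i) survives for small $\nu>0$.

Equation \eqref{BR} has $\kappa=\kappa_c=1$, so the first-order term \eqref{G} vanishes. With $\rho=r\tau$, the factorization of the characteristic equation in \cite{BR} shows that the root above satisfies $z+\rho=\rho e^{-z}$. Taking moduli gives $\re z=-2\pi^2/\rho^2+O(\rho^{-3})$. This very weak damping agrees with the long transients observed in \cite{BR}. Since $B_0=1$, periodic solutions already bifurcate at $\kappa=1+(4\pi^2+1)/(2\rho)+O(\rho^{-2})$.

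Next we show that the constant death rate $\nu$ cannot be replaced by an arbitrary function of the time spent in the cycle. Take $\kappa=1$, $\mu=0$ and the linear crowding law, and scale the cycle length to one. If $E(s)$ is the probability of surviving to cycle age $s$, and $\sigma=E(1)$, the equation is
\begin{equation}\label{age}
m'(t)=-\rho m(t)+\sigma\rho\,m(t-1)\Bigl(2-m(t)-\rho\int_0^1E(s)m(t-s)\dd s\Bigr).
\end{equation}
We let deaths occur only in the second half of the cycle.

\begin{thm}\label{late}
Let $D\in C^1[0,1]$ be nondecreasing, with $D=0$ on $[0,1/2]$ and $D(1)=1$, and let $E=1-(1-\sigma)D$. For each $\sigma>1/2$ sufficiently close to $1/2$, the positive equilibrium of \eqref{age} is unstable for all sufficiently large $\rho$.
\end{thm}

\begin{proof}
Write $\hat E(z)=\int_0^1E(s)e^{-zs}\dd s$. The equilibrium is $(2-1/\sigma)/(1+\rho\hat E(0))$. With $\eta=1/\rho$, its characteristic equation is
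\[
\eta z+1-e^{-z}+(2\sigma-1)\frac{\eta+\hat E(z)}{\eta+\hat E(0)}=0.
\]
At $(\eta,\sigma)=(0,1/2)$ there is a simple root $z=2\pi i$, and $\partial_\sigma z=-2\hat E(2\pi i)/\hat E(0)$. At this point, integration by parts gives
\[
\re\hat E(2\pi i)=\frac1{4\pi}\int_{1/2}^1D'(s)\sin(2\pi s)\dd s<0.
\]
Hence $\re z>0$ for $\eta=0$ and $\sigma$ slightly larger than $1/2$. By continuity the same holds for small $\eta>0$.
\end{proof}

\section{Discussion}

The simple attractor found by Baker and R\"ost does not depend on the identity \eqref{closed}. For cells of equal size, with a constant death rate in each phase, the long-term outcome is decided by the single number
\[
R_0=\frac{rH(0)}{r+\mu}\int e^{-\nu s}F(\mathrm ds).
\]
Neither a steep crowding law nor a long cycle can produce sustained oscillations. The cycle distribution does affect survival. By Jensen's inequality, a cycle of fixed length gives the smallest $R_0$ among all distributions with the same mean.

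Section 5 identifies two mechanisms that do destabilize the equilibrium: proliferative cells that are larger than motile cells, and mortality concentrated late in the cycle. Both are biologically plausible, since cells grow before they divide and many treatments act on a particular phase. For $\nu=0$ and smooth $H$ with $H'(\theta_*)<0$, Theorems \ref{gas} and \ref{hopf} show that (A3) is necessary and sufficient for global stability under every admissible cycle distribution. For a fixed $\nu>0$ it is sufficient, but we have not determined the exact range of $\kappa$. The stability of the bifurcating periodic solutions also remains open.

\end{document}
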